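# Exactly solvable BCS-BEC Hamiltonians with a multimode molecular field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace the single molecular mode in the exactly solvable BCS-BEC Hamiltonians of Birrell, Isaac and Links by a chiral bosonic field on a ring. The field couples, at arbitrary points, to any number of inequivalent Cooper pair levels. We obtain necessary and sufficient conditions for the existence of plane-wave eigenstates, and give the Bethe ansatz solution. Apart from finitely many values of one coupling in each particle-number sector, we prove that the Hamiltonian is essentially self-adjoint and has an orthonormal eigenbasis governed by polynomial solutions of Baxter's equation. Both single-mode families are recovered as limits. So is the Russian doll model, which the single-mode construction did not reach.

## 1 Introduction

The co-ordinate Bethe ansatz and the Quantum Inverse Scattering Method (QISM) answer different questions about a many-body system. The first can be applied to a Hamiltonian with undetermined couplings, and returns conditions under which it can be solved. The second supplies commuting operators, with which one can decide whether all states have been found. We use both to enlarge the class of exactly solvable models for the crossover between Bardeen-Cooper-Schrieffer (BCS) pairing and Bose-Einstein condensation (BEC).

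Such models couple hard-core Cooper pairs $b_k$, with $N_k=b_k^\dagger b_k$, to bosonic molecules. Birrell, Isaac and Links [1] took one molecular mode $b_0$ and the Hamiltonian

$$K=\hat\alpha N_0+\kappa N_0^2+\sum_{k=1}^L f_kN_k-\beta(b_0B^\dagger+b_0^\dagger B)-\sigma B^\dagger B,\qquad B^\dagger=\sum_{k=1}^L\hat g_kb_k^\dagger .\tag{1}$$

They found factorised eigenstates in the two cases

$$\sigma=0,\qquad \beta^2|\hat g_k|^2+\hat c_1=\kappa f_k,\tag{2}$$

$$\kappa=0,\qquad |\hat g_k|^2+\hat c_1=\hat c_2f_k,\qquad \beta\,[\hat c_2(\sigma\hat\alpha+\beta^2)-\hat c_1\sigma]=0 .\tag{3}$$

These contain seven earlier models, among them those of [2–5]. The authors noted that the Russian doll model [6] lies outside their scheme.

The single-mode models have since been studied within the Richardson-Gaudin framework [7]. There are also solvable models with several modes, but each mode then drives its own transition of a multilevel system [8]. The anyonic pairing model [9] unifies the Russian doll and $p+ip$ models, but has no molecules. Closest to our work is the solution of Rupasov and Yudson [10], in which two-level systems interact with every mode of a chiral field. That solution requires all coupling strengths to be equal. To our knowledge, no Bethe ansatz solution has combined a multimode field with the level-dependent couplings of (2) and (3).

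We show that the two are compatible when a contact interaction between molecules and occupied levels is included. The solvability condition is then the same affine relation as in (2) and (3), and it is necessary as well as sufficient. The model of [10] is the case of zero contact interaction. We also prove a completeness theorem, a question not addressed in [1].

Several ingredients are borrowed. A contact term produces an energy-dependent exchange factor in the resonant level model [11]. Our boundary conditions are of the type introduced by Chebotarev and Gregoratti [12]. The wave functions are continuum relatives of those of the inhomogeneous six-vertex model [13]. The transfer matrix is modelled on that of the nonlinear Schrödinger equation [14], and we analyse it with Baxter's triangularisation argument [15].

Section 2 defines the Hamiltonian. The solvability constraints are derived in Section 2.1, completeness is proved in Section 2.2, and the known models are recovered in Section 2.3. Each of these subsections ends with a statement of what has been established.

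## 2 Variational Hamiltonian

Let $\psi(x)$ be a Bose field on a ring of circumference $\ell$, and place $L\ge1$ pair levels at $0<z_1<\dots<z_L<\ell$. We consider

$$H=\int_0^\ell\psi^\dagger(\alpha-i\partial_x)\psi\,dx+\sum_{k=1}^L\Big[f_kN_k+g_k\big(b_k^\dagger\psi(z_k)+\psi^\dagger(z_k)b_k\big)-u_kN_k\,\psi^\dagger(z_k)\psi(z_k)\Big].\tag{4}$$

The parameters are real. We take $g_k>0$, since phases can be absorbed in the $b_k$. As in [1], blocked levels are omitted.

The total number $M$ of pairs and molecules is conserved. A vector in the sector $\mathcal H_M$ is a square-integrable function of an $M$-element set $\xi$. The elements of $\xi$ are points of the ring (molecules) or labels $k$ (occupied levels), and the label $k$ is ordered as if it stood at $z_k$. The field acts by $(\psi(x)\Psi)(\xi)=\Psi(\xi\cup\{x\})$.

A *cell* is obtained by fixing the occupied levels and the number of molecules on each arc between consecutive levels. It is a product of simplices. A cell is *molecular* if no level is occupied. A function is *piecewise smooth* if it is smooth on the closure of each cell.

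Set

$$u_k=2\tan\eta_k\quad(|\eta_k|<\pi/2),\qquad q_k=e^{i\eta_k},\qquad w_k=f_k+\tfrac i2g_k^2,\qquad \psi_k^\pm=\psi(z_k\pm),$$

and read $\psi(z_k)$ in (4) as the mean of $\psi_k^+$ and $\psi_k^-$. The delta functions in $H\Psi$ cancel when

$$J_k\Psi=0\quad(k=1,\dots,L),\qquad J_k=\psi_k^+-q_k^{2N_k}\psi_k^-+ig_kb_k .\tag{5}$$

What remains is

$$H=\sum_{\text{molecules }j}(\alpha-i\partial_{x_j})+\sum_k\big(\bar w_kN_k+g_kb_k^\dagger\psi_k^-\big).\tag{6}$$

We define $H$ by (6), on the domain $\mathcal D$ of piecewise smooth functions satisfying (5).

For $\Psi\in\mathcal D$ and any piecewise smooth $\Phi$, the expression (6) obeys

$$\langle\Psi,H\Phi\rangle-\langle H\Psi,\Phi\rangle=i\sum_k\langle\psi_k^+\Psi,J_k\Phi\rangle .\tag{7}$$

Indeed, $\sum_j\partial_{x_j}$ is tangent to the walls $x_j=x_{j+1}$, so integration by parts leaves only

$$i\sum_k\big(\langle\psi_k^+\Psi,\psi_k^+\Phi\rangle-\langle\psi_k^-\Psi,\psi_k^-\Phi\rangle\big).$$

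On substituting $\psi_k^+=q_k^{2N_k}\psi_k^--ig_kb_k+J_k$, the terms without $J_k$ cancel against the contribution of the second sum in (6). In particular, $H$ is symmetric.

### 2.1 Exact Solvability Constraints

Call $y_1,\dots,y_M\in\mathbb C$ *admissible* if they are distinct and differ from every $w_k$ and $\bar w_k$. A *plane-wave eigenstate* is an eigenvector $\Psi\in\mathcal D$ which, on every molecular cell, is a linear combination of

$$\exp\Big(i\sum_j(y_{Pj}-\alpha)x_j\Big),\qquad P\in S_M,$$

for one admissible set. We assume no relation between the coefficients in different cells.

The part of (5) in which level $k$ is empty reads

$$b_k\Psi=ig_k^{-1}(1-N_k)(\psi_k^+-\psi_k^-)\Psi .\tag{8}$$

The molecular cells therefore determine $\Psi$, and the energy is $E=\sum_jy_j$.

Order the molecules as $0<x_1<\dots<x_M<\ell$. Let $C_P^-$ and $C_P^+$ be the coefficients before and after $x_j$ crosses $z_k$. Insert (8) into the eigenvalue equation on the cell where only level $k$ is occupied. The exponentials in the other $M-1$ variables are linearly independent, so

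$$(y_{Pj}-\bar w_k)C_P^+=(y_{Pj}-w_k)C_P^- .$$

Together with (8), this shows that

$$\Psi(\xi)=\sum_{P\in S_M}A_P\prod_{j=1}^M\phi_{y_{Pj}}(\xi_j),\qquad \xi_1<\dots<\xi_M,\tag{9}$$

for some constants $A_P$, where

$$\phi_y(x)=e^{i(y-\alpha)x}\prod_{z_k<x}\frac{y-w_k}{y-\bar w_k},\qquad \phi_y(k)=\frac{g_k\,\phi_y(z_k-)}{y-\bar w_k}.\tag{10}$$

Conversely, $\phi_y$ solves the one-body equations away from the origin. So every function (9) satisfies (8) and the eigenvalue equation. Two conditions remain.

The first is the part of (5) in which level $k$ is occupied. Let $P'$ be $P$ with the entries in two adjacent places exchanged, and let $y,y'$ be the rapidities that $P$ puts in those places. Using (10) and the independence of the remaining exponentials, the condition becomes

$$A_P(y'-w_k)+A_{P'}(y-w_k)=q_k^2\big[A_P(y-\bar w_k)+A_{P'}(y'-\bar w_k)\big].$$

Multiplying by $\bar q_k/\cos\eta_k$ gives

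$$(y-y')(A_{P'}-A_P)=i\mu_k(y+y')\,(A_P+A_{P'}),\qquad \mu_k(s)=g_k^2-u_kf_k+\tfrac12u_ks .\tag{11}$$

The second condition is smoothness across the origin:

$$A_{(P1,\dots,PM)}\,\phi_{y_{PM}}(\ell)=A_{(PM,P1,\dots,P(M-1))}.\tag{12}$$

#### 2.1.1 Necessity

Suppose $A_P\ne0$. Since $y\neq y'$, equation (11) forces $A_P+A_{P'}\ne0$. Hence $\mu_k(y+y')$ is independent of $k$.

If $M\ge3$, the affine functions $\mu_k$ thus agree at the two distinct points $y_{P1}+y_{P2}$ and $y_{P2}+y_{P3}$. If $M=2$, they agree at $E$, and two eigenstates of different energies give two such points. In either case the $\mu_k$ coincide. There are then real constants $c_1,c_2$ such that

$$u_k=c_2,\qquad g_k^2+c_1=c_2f_k\qquad(k=1,\dots,L).\tag{13}$$

#### 2.1.2 Sufficiency

Assume (13) from now on. Write $\eta=\eta_k$, $q=q_k$ and

$$\rho=-c_1\cos\eta,\qquad D(y,y')=\bar qy-qy'-i\rho .$$

The constraint is equivalent to $\bar qw_k-q\bar w_k=i\rho$, so the $w_k$ lie on one straight line. Equation (11) becomes

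$$A_PD(y',y)+A_{P'}D(y,y')=0 .$$

Call an admissible set *regular* if $D(y_j,y_l)\ne0$ for all $j\ne l$. For a regular set, the solution is unique up to a factor:

$$A_P=\prod_{j<l}\frac{D(y_{Pj},y_{Pl})}{y_{Pj}-y_{Pl}}.\tag{14}$$

Condition (12) is then the system of Bethe ansatz equations

$$e^{i(y_j-\alpha)\ell}\prod_{k=1}^L\frac{y_j-w_k}{y_j-\bar w_k}=\prod_{l\ne j}^M\frac{\bar qy_j-qy_l-i\rho}{qy_j-\bar qy_l+i\rho},\qquad j=1,\dots,M.\tag{15}$$

Regular solutions always exist. For distinct real $y_j$ we have $\operatorname{Re}D(y_j,y_l)\neq0$. Then (15) takes the form

$$y_j=\alpha+(2\pi n_j+\Theta_j(y))/\ell,$$

with bounded continuous phases $\Theta_j$. For widely separated integers $n_j$, the right-hand side maps a box of distinct real rapidities into itself, and Brouwer's theorem gives a solution.

We summarise as follows.

**Result 1.** *For $M\geq3$, the Hamiltonian (4) has a plane-wave eigenstate if and only if (13) holds. For $M=2$, it has plane-wave eigenstates of two different energies if and only if (13) holds. Under (13), a regular set $\{y_j\}$ belongs to a plane-wave eigenstate exactly when it solves (15). That state is given by (9), (10) and (14), and its energy is $\sum_jy_j$.*

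### 2.2 Completeness of the Exact Solution

Put

$$\gamma(v)=\rho+2v\sin\eta,\qquad v^+=q^2v+iq\rho,\qquad v^-=\bar q^2v-i\bar q\rho .$$

The maps $v\mapsto v^+$ and $v\mapsto v^-$ are inverse to each other. The constraint (13) gives

$$q(v-\bar w_k)-\bar q(v-w_k)=i\gamma(v).\tag{16}$$

Throughout this subsection we assume that

$$\eta=0,\qquad\text{or}\qquad q^{2m}\ne1\ \text{ for }1\le m\le M.\tag{17}$$

This holds, for example, if $M|\eta|<\pi$. It ensures that every orbit of $v\mapsto v^+$, other than a fixed point, has more than $M$ elements. (If $\eta=0$, then $\rho=g_k^2\ne0$.)

#### 2.2.1 Commuting operators

To level $k$ we attach the matrix

$$\mathcal L_k=\begin{pmatrix}(v-w_k)(1-N_k)+q(v-\bar w_k)N_k&-\gamma(v)g_kb_k\\ g_kb_k^\dagger&(v-\bar w_k)(1-N_k)+\bar q(v-w_k)N_k\end{pmatrix}.$$

To an arc $(s,t)$ free of levels we attach

$$\sum_{n\ge0}\int_{s<x_1<\dots<x_n<t}G(t,x_n)V(x_n)\cdots V(x_1)G(x_1,s),\qquad V(x)=\begin{pmatrix}0&-\gamma(v)\psi(x)\\ \psi^\dagger(x)&0\end{pmatrix}.\tag{18}$$

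Here

$$G(t,s)=\operatorname{diag}\big(e^{i(v-\alpha)(t-s)/2},\,e^{-i(v-\alpha)(t-s)/2}\big)\,\Lambda^{\mathcal N(s,t)},\qquad \Lambda=\operatorname{diag}(\bar q,q),$$

and $\mathcal N(s,t)$ counts the molecules strictly between $s$ and $t$.

For any arc $I$, let $\mathcal L(I)$ be the product of these matrices, with later positions on the left. Let $T(v)$ be the trace of the product around the ring. It does not depend on the starting point, since operators at different positions commute. On the vacuum, the diagonal entries of the full product are

$$a(v)=e^{i(v-\alpha)\ell/2}\prod_k(v-w_k),\qquad d(v)=e^{-i(v-\alpha)\ell/2}\prod_k(v-\bar w_k).$$

Creation and annihilation alternate in (18). On $\mathcal H_M$ there are therefore finitely many terms, each with a bounded kernel, so $T(v)$ is bounded and entire in $v$. For real $v$, taking adjoints exchanges the two diagonal entries, and exchanges creation with annihilation. Each term of the trace has equally many creations and annihilations, so $T(v)$ is self-adjoint.

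To prove commutativity, first let $\eta\ne0$, and let $y_*$ be the zero of $\gamma$. Then $w_k=y_*+r_kq$ with $r_k$ real. Put $v-y_*=r_k\lambda^2$. Up to conjugation by a diagonal matrix independent of $k$,

$$\mathcal L_k=r_k\lambda\,\operatorname{diag}(q^{1/2},q^{-1/2})\begin{pmatrix}\lambda q^{N_k-1/2}-\lambda^{-1}q^{1/2-N_k}&(q-\bar q)b_k\\(q-\bar q)b_k^\dagger&\lambda q^{1/2-N_k}-\lambda^{-1}q^{N_k-1/2}\end{pmatrix}.$$

The last factor is the six-vertex Lax operator. Traces of finite products of these operators, with arbitrary inhomogeneities and constant diagonal twists, commute for different $v$ [9, Section 2].

Divide the arcs into small intervals. Treat an interval of length $\delta$ as an additional level with $r=2\sin\eta/\delta$. Multiply its matrix on the left by

$$-r^{-1}e^{\delta(v-y_*)\cot\eta/2}\,\operatorname{diag}\big(\bar qe^{i\delta(y_*-\alpha)/2},\,qe^{-i\delta(y_*-\alpha)/2}\big),$$

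and rephase its operator $b$. The diagonal entries become $e^{\pm i\delta(v-\alpha)/2}+O(\delta^2)$ on the empty state and $q^{\mp1}+O(\delta)$ on the occupied state. The off-diagonal entries become $-\gamma\sqrt\delta\,b$ and $\sqrt\delta\,b^\dagger$, up to factors $1+O(\delta)$.

Now identify the occupied state with one molecule spread uniformly over the interval. This embeds the lattice sector isometrically in $\mathcal H_M$, and the projection onto its image tends strongly to the identity. The lattice kernels are uniformly bounded and converge almost everywhere to those of (18). The lattice transfer matrices are therefore uniformly bounded and converge strongly to $T(v)$, which gives

$$[T(v),T(v')]=0 .$$

The case $\eta=0$ follows because $T(v)$ is norm continuous in the parameters.

#### 2.2.2 Baxter's equation

Let $h$ denote $H$ on $\mathcal H_1$. A *test vector* is a one-body vector $\varphi$, supported in a proper arc, with $h^n\varphi\in\mathcal D$ for all $n\geq0$. Smooth functions supported away from the levels are examples. So is $\phi_y$ multiplied by a cutoff equal to one near $z_k$.

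A *separated state* is a product $\Phi=\varphi_1\cdots\varphi_M$ of test vectors supported in disjoint arcs. By the examples just given, such states span a dense subspace of $\mathcal H_M$. They belong to $\mathcal D$. Writing $h_j$ for $h$ acting on the $j$th factor, we have $H\Phi=\sum_jh_j\Phi$.

Let $v$ be real, let $\varphi$ be a test vector inside an arc $I$, and put $\chi=(v-h)\varphi$. Write $a_I,d_I$ for the vacuum entries of $\mathcal L(I)$, and continue $\phi_v$ along $I$ as a local solution. The definitions and (16) give

$$a_I^{-1}(\mathcal L(I)_{11}\chi)(\xi)=\Big(\bar q+\Big\{\frac{i\gamma}{v-w_k}\Big\}\Big)\chi(\xi)-\gamma\,\phi_v(\xi)\int_{\xi'>\xi}\bar\phi_v\chi ,$$

$$d_I^{-1}(\mathcal L(I)_{22}\chi)(\xi)=\Big(q-\Big\{\frac{i\gamma}{v-\bar w_k}\Big\}\Big)\chi(\xi)-\gamma\,\phi_v(\xi)\int_{\xi'<\xi}\bar\phi_v\chi .$$

The terms in braces are present only when $\xi$ is a level $k$, and the integrals include sums over levels. The vector $\mathcal L(I)_{12}\chi$ is proportional to $\int\bar\phi_v\chi$.

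Away from the levels, $\bar\phi_v\chi=i\partial_x(\bar\phi_v\varphi)$. At a level,

$$\chi(k)=(v-\bar w_k)\varphi(k)-g_k\varphi(z_k-)=(v-w_k)\varphi(k)-g_k\varphi(z_k+),$$

so that $\overline{\phi_v(k)}\chi(k)=i\,[\bar\phi_v\varphi]_{z_k-}^{z_k+}$. The integrals therefore telescope, and we obtain

$$\mathcal L(I)_{12}\chi=0,$$

$$\mathcal L(I)_{11}\chi=a_I(\bar q\chi+i\gamma\varphi)=\bar qa_I(v^+-h)\varphi,$$

$$\mathcal L(I)_{22}\chi=d_I(q\chi-i\gamma\varphi)=qd_I(v^--h)\varphi .$$

The entry $12$ also annihilates the vacuum. Put $\mathsf Q(v)=\prod_j(v-h_j)$. On $\mathsf Q(v)\Phi$, the matrix of every arc thus acts triangularly, and the trace is

$$T(v)\mathsf Q(v)\Phi=\bar q^Ma(v)\mathsf Q(v^+)\Phi+q^Md(v)\mathsf Q(v^-)\Phi .\tag{19}$$

This leads to the scalar equation

$$\tau(v)Q(v)=\bar q^Ma(v)Q(v^+)+q^Md(v)Q(v^-).\tag{20}$$

*For given $\tau$, the polynomial solutions of (20) of degree at most $M$ form a space of dimension at most one.* This holds even if (20) is imposed only for rational $v$.

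To see this, eliminate $\tau$ between two nonzero solutions $Q_1,Q_2$. The result is a linear relation between $a$ and $d$ with polynomial coefficients. Since $a/d$ is not rational, both coefficients vanish. Hence $Q_1/Q_2$ is invariant under $v\mapsto v^+$. This rational function has degree at most $M$, so by (17) it is constant.

#### 2.2.3 A basis of joint eigenvectors

By the spectral theorem, represent $\mathcal H_M$ as a space $L^2(\Omega)$ on which each $T(v)$, $v\in\mathbb Q$, is multiplication by a real function $\tau_\omega(v)$.

By (19), for almost every $\omega$ the polynomial $v\mapsto(\mathsf Q(v)\Phi)(\omega)$ solves (20) with $\tau=\tau_\omega$. Its coefficient of $v^M$ is $\Phi(\omega)$. A countable set of separated states is total, so for almost every $\omega$ one of these coefficients is nonzero. By uniqueness there is a monic polynomial $Q_\omega$ of degree $M$ such that

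$$(\mathsf Q(v)\Phi)(\omega)=Q_\omega(v)\Phi(\omega)$$

almost everywhere, for each separated $\Phi$. Complex conjugation preserves (20), so $Q_\omega$ is real.

Let $e_m$ be the elementary symmetric polynomials, and let $E_m$ be multiplication by $e_m$ evaluated at the roots of $Q_\omega$. Let $\mathcal K_R$ be the spectral subspace on which all $|E_m|\le R$. These subspaces are invariant under $T(v)$, and their union is dense. For $\Psi\in\mathcal K_R$,

$$\langle\Psi,e_m(h_1,\dots,h_M)\Phi\rangle=\langle E_m\Psi,\Phi\rangle .\tag{21}$$

We claim that such a $\Psi$ agrees on each cell with an entire function. Combine (21) repeatedly with the identity

$$h_j^M=\sum_{m=1}^M(-1)^{m-1}e_m(h_1,\dots,h_M)\,h_j^{M-m}.$$

For every multi-index $\mathbf n$, this gives

$$\langle\Psi,h^{\mathbf n}\Phi\rangle=\sum_{\mathbf n':\,0\le n_j'<M}\langle\Psi_{\mathbf n\mathbf n'},h^{\mathbf n'}\Phi\rangle,\qquad \|\Psi_{\mathbf n\mathbf n'}\|\le C^{|\mathbf n|}\|\Psi\| ,$$

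where the vectors $\Psi_{\mathbf n\mathbf n'}\in\mathcal K_R$ do not depend on $\Phi$.

On a molecular cell, $h_j=\alpha-i\partial_{x_j}$. The derivatives of $\Psi$ are thus bounded exponentially in $|\mathbf n|$, in one fixed local Sobolev norm. By Sobolev embedding, a bound of the same form holds locally uniformly. The Taylor series of $\Psi$ therefore converges everywhere, and it represents $\Psi$ on the connected cell.

For the other cells we use induction on the number of occupied levels. For each occupied level $k$, contract $\Psi$ with a fixed test vector supported within $\epsilon$ of $z_k$ and satisfying $\varphi(k)=1$. By the same estimate, the contraction agrees with an entire function on the part of the cell outside those supports. It equals the required component, plus integrals of components with fewer occupied levels. These integrals are entire by induction. Letting $\epsilon\to0$ proves the claim.

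Thus $\mathcal K_R$ is a closed subspace of $L^2$, over a space of finite measure, and it consists of bounded functions. By Grothendieck's theorem [16, Theorem 5.2], such a subspace is finite-dimensional. It follows that $\mathcal H_M$ has an orthonormal basis of piecewise smooth joint eigenvectors of the $T(v)$.

Each basis vector $\Psi$ has an entire eigenvalue $\tau(v)$, and a polynomial $Q(v)=\prod_{j=1}^M(v-y_j)$ solving (20). On molecular cells, (21) reads

$$e_m(\alpha-i\partial)\Psi=e_m(y)\Psi,\qquad m=1,\dots,M .$$

Hence $\Psi$ is there a combination of the plane waves of Section 2.1. The coefficients are polynomials in general, and constants if the $y_j$ are distinct.

#### 2.2.4 The boundary conditions

It remains to show that these basis vectors lie in $\mathcal D$. Write $T=\operatorname{tr}(\mathcal L_>\mathcal L_k\mathcal L_<)$, and put

$$S=q^{2N_k},\qquad \Sigma=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$

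In (18), a molecule of the final state was either present initially, contributing $\Lambda$, or was created, contributing $\Sigma$. On piecewise smooth functions we therefore have

$$\psi_k^+T=\operatorname{tr}\big(\mathcal L_>\Lambda\mathcal L_k\mathcal L_<\big)\psi_k^++\operatorname{tr}\big(\mathcal L_>\Sigma\mathcal L_k\mathcal L_<\big),$$

$$\psi_k^-T=\operatorname{tr}\big(\mathcal L_>\mathcal L_k\Lambda\mathcal L_<\big)\psi_k^-+\operatorname{tr}\big(\mathcal L_>\mathcal L_k\Sigma\mathcal L_<\big).$$

We also have the two identities

$$S\mathcal L_k\Lambda=\Lambda\mathcal L_kS,\qquad \Sigma\mathcal L_k-S\mathcal L_k\Sigma+ig_kb_k\mathcal L_k=ig_k\Lambda\mathcal L_kb_k .$$

The first follows from $Sb_k=b_k$ and $b_kS=q^2b_k$. In the second, the diagonal entries reduce to (16), the lower left entry reduces to $w_k-\bar w_k=ig_k^2$, and the upper right entry is zero. Combining these relations gives

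$$J_kT(v)=T_k(v)J_k,\qquad T_k=\operatorname{tr}(\mathcal L_>\Lambda\mathcal L_k\mathcal L_<).$$

Spreading the twist $\Lambda$ uniformly around the ring multiplies the creation operators by position-dependent phases. So $T_k(v)$ is unitarily equivalent, independently of $v$, to $T(v)$ with $\alpha$ replaced by $\alpha+2\eta/\ell$. This replacement changes $(a,d)$ into $(\bar qa,qd)$.

Suppose that $J_k\Psi\ne0$. Then the shifted transfer matrix has an eigenvector in $\mathcal H_{M-1}$ with eigenvalue $\tau$. Pair it with (19) in that sector, using a separated state to which it is not orthogonal. Since $\bar q^{M-1}\cdot\bar qa=\bar q^Ma$, and similarly for $d$, we obtain a polynomial of degree $M-1$ solving the same equation (20) as $Q$. This contradicts uniqueness. Hence $\Psi\in\mathcal D$.

Symmetry of $H$, together with (21) for $m=1$, now gives $H\Psi=(\sum_jy_j)\Psi$. A symmetric operator with an orthonormal eigenbasis is essentially self-adjoint.

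Finally, admissible roots of $Q$ are automatically regular. If $D(y_j,y_l)=0$ with $j\neq l$, then $y_j=y_l^+$. Setting $v=y_j$ in (20) shows that $y_j^+$ is also a root. Repeating the argument puts a whole orbit among the roots, contrary to (17). We summarise as follows.

**Result 2.** *Assume (13) and (17). Then $H$ is essentially self-adjoint on $\mathcal D\subset\mathcal H_M$, and it shares an orthonormal eigenbasis with the commuting operators $T(v)$. Each basis vector has a real monic polynomial $Q$ of degree exactly $M$ which solves (20), and its energy is the sum of the roots of $Q$. On molecular cells it is a finite combination of plane waves with these rapidities and with polynomial coefficients. If the roots are admissible, they solve (15), and the vector is the Bethe state (9), (14).*

### 2.3 Recovering Known Exactly Solvable Subcases

From here on, $H$ denotes the self-adjoint closure, $M$ is fixed, and $\zeta$ is a fixed non-real number. We let $\ell\to0$ with the ratios $z_k/\ell$ fixed.

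#### 2.3.1 The single-mode families

Take parameters satisfying (2), with $\beta\hat g_k\ne0$, and rephase the $b_k$ so that $-\beta\hat g_k>0$. Choose

$$g_k=\sqrt\ell\,|\beta\hat g_k|,\qquad u_k=u=\ell\kappa,\qquad \alpha=\hat\alpha+\kappa M .\tag{22}$$

Then (13) holds, and so does (17) for small $\ell$. Identify $b_0$ with the constant mode $\ell^{-1/2}\int\psi$. Since $N_0+\sum_kN_k=M$, the Hamiltonian (1) can be written as

$$K=\alpha N_0+\sum_k\big[f_kN_k+\ell^{-1/2}g_k(b_0b_k^\dagger+b_0^\dagger b_k)-\kappa N_0N_k\big].$$

We first bound the boundary terms in (7). Let $s_k(x)$ be the periodic function of mean zero with slope $-1/\ell$ and a unit jump at $z_k$. Let $X$ be multiplication by $\sum_js_k(\xi_j)$, where a level $k'$ is given the value $s_k(z_{k'}-)$. For $\Psi\in\mathcal D$,

$$J_{k'}X\Psi=\delta_{kk'}\psi_k^+\Psi,\qquad HX\Psi=XH\Psi+i\ell^{-1}\mathcal N\Psi,$$

where $\mathcal N$ is the number of molecules. Applying (7) to $\Psi$ and $X\Psi$ yields

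$$\|\psi_k^+\Psi\|^2\le M\ell^{-1}\|\Psi\|^2+M\|\Psi\|\,\|H\Psi\| .\tag{23}$$

Now let $\Phi$ be a unit vector with all molecules in the constant mode, and put

$$\Phi'=\Phi+\sum_k\Big(-ig_kb_k\int s_k\psi^\dagger+iuN_k\int s_k\psi^\dagger\psi\Big)\Phi .$$

The correction has norm $O(\ell)$, and its image under any $\psi(x)$ has norm $O(\ell^{1/2})$. Its jump at $z_k$ is $(-ig_kb_k+iuN_k\psi)\Phi$, which cancels the leading term of $J_k\Phi$. Its derivative supplies the terms $\ell^{-1/2}g_kb_0^\dagger b_k-\kappa N_0N_k$ of $K$. Hence

$$J_k\Phi'=O(\ell^{3/2}),\qquad H\Phi'=K\Phi+O(\ell).$$

Equations (7) and (23) now give

$$|\langle\Psi,K\Phi\rangle-\langle H\Psi,\Phi\rangle|\le C\ell\,(\|\Psi\|+\|H\Psi\|).$$

This extends to the domain of the closure. Letting $\Psi$ range over the image of the unit ball under $(H-\bar\zeta)^{-1}$, we conclude that

$$\|(H-\zeta)^{-1}\Phi-(K-\zeta)^{-1}\Phi\|=O(\ell).\tag{24}$$

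As a check, the logarithm of (15), to first order in $\ell$, is

$$y_j-(\hat\alpha+\kappa)+\sum_k\frac{\kappa f_k-\hat c_1}{f_k-y_j}=2\sum_{l\ne j}\frac{\hat c_1-\kappa y_l}{y_j-y_l}.$$

These are the Bethe ansatz equations of [1] for $\sigma=0$.

The family (3) follows by further limits of finite matrices. If $\sigma=0$ and $\beta\ne0$, it is already contained in (2), so let $\sigma\neq0$.

In the family (2), take

$$\beta^2=t,\qquad \kappa=t\hat c_2,\qquad \hat\alpha=t(\sigma^{-1}-\hat c_2),$$

and replace $\hat c_1$ by $t\hat c_1$. States with $n\ge1$ molecules have diagonal energy $tn(\sigma^{-1}+\hat c_2(n-1))+O(1)$. As $t\to\infty$, the Schur complement onto $N_0=0$ tends to

$$\sum_kf_kN_k-\sigma B^\dagger B .$$

The finitely many $\sigma$ for which one of the leading coefficients vanishes are reached by continuity. This is (3) with $\beta=0$.

For $\beta\ne0$ we have $\hat c_2\neq0$, and we use the standard large-spin contraction [3, 7]. Add $n$ levels with $\hat g=\beta/(\sigma\sqrt n)$ and $f=(\hat c_1+\hat g^2)/\hat c_2$. On their symmetric states, $n^{-1/2}\sum b\to b_0$ as $n\to\infty$. The limit is (1) with $\kappa=0$ and $\hat\alpha=\hat c_1/\hat c_2-\beta^2/\sigma$, as (3) requires.

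#### 2.3.2 The Russian doll model

Take $u_k=0$, $g_k=g$ and $\alpha=-\theta/\ell$, with $\theta\notin2\pi\mathbb Z$. Write $\tilde b_k=e^{i\alpha z_k}b_k$ and

$$\Gamma(x)=ge^{-i\alpha x}\Big(\frac{e^{i\theta/2}}{2\sin(\theta/2)}\sum_j\tilde b_j-i\sum_{z_j<x}\tilde b_j\Big).$$

This operator is periodic in $x$, jumps by $-igb_k$ at $z_k$, and is annihilated by $\alpha-i\partial_x$ elsewhere.

For a unit vector $\Phi$ without molecules, put $\Phi'=\exp(\int\psi^\dagger\Gamma)\Phi$. Then $\psi(x)\Phi'=\Gamma(x)\Phi'$, so $\Phi'\in\mathcal D$. Moreover $\Phi'=\Phi+O(\ell^{1/2})$, and (6) gives $H\Phi'=K_{RD}\Phi+O(\ell^{1/2})$, where

$$K_{RD}=\sum_k\Big(f_k+\frac{g^2}2\cot\frac\theta2\Big)N_k+\frac{g^2}{2\sin(\theta/2)}\sum_{k<j}\big(e^{i\theta/2}\tilde b_k^\dagger\tilde b_j+e^{-i\theta/2}\tilde b_j^\dagger\tilde b_k\big).$$

This is the Russian doll Hamiltonian [6]. If the same limit is taken in (15) with $\eta\ne0$, one obtains the Bethe ansatz equations of the anyonic pairing model [9], in the variables $y_j-y_*$ and with a redefined twist.

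**Result 3.** *Every Hamiltonian in the family (2) with $\beta\hat g_k\neq0$ is a limit of (4), subject to (13), in the resolvent sense (24). The family (3) follows by the further limits above, so all subcases listed in [1] are recovered. The Russian doll Hamiltonian is a limit in the same sense, with error $O(\ell^{1/2})$.*

## 3 Conclusion

We have shown that the affine relation between level energies and squared couplings found in [1] survives when the single molecular mode is replaced by a field. It is exactly the condition under which (4) has plane-wave eigenstates, for arbitrary ring length and level positions. The resulting family contains the model of Rupasov and Yudson, and has the BCS-BEC and Russian doll Hamiltonians as limits. Under (17), every eigenvalue is the sum of the roots of a polynomial solution of Baxter's equation.

Some questions remain open. The roots of unity excluded by (17) are not covered by the completeness argument. When roots coincide, or equal some $w_k$, Result 2 determines the energy and the form of the eigenvector, but gives no closed expression for its coefficients. We also do not claim that every such exceptional solution of (20) occurs. Finally, the linear dispersion makes $H$ unbounded below, and it would be of interest to find a semibounded Hamiltonian with the same eigenstates.
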